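\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof that small cancellation groups are bi-exact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oyakawa's theorem that finitely generated $C'(\frac1{33})$-groups are bi-exact. The required array is obtained by minimizing a quadratic function. The proof works for $C'(\lambda)$ with any $\lambda<\frac16$.
\end{abstract}

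\section{Introduction}

Bi-exact groups come from Ozawa's work on solid von Neumann algebras \cite{Oz}, and they are the setting of many rigidity theorems, such as those of \cite{OP,CSU,PV}. Amenable groups and hyperbolic groups are the basic examples \cite[Chapter 15]{BO}. Oyakawa \cite{Oy} added all finitely generated $C'(\frac1{33})$-groups, including the infinitely presented ones. We reprove his theorem, under a weaker hypothesis.

\begin{thm}\label{thm:main}
Let $0<\lambda<\frac16$. Every finitely generated $C'(\lambda)$-group, finitely presented or not, is bi-exact. In particular, this holds for $\lambda=\frac1{33}$.
\end{thm}

The proof in \cite{Oy}, which is the only earlier one we know of, assigns to each pair $g,h\in G$ a function $\Phi[g,h]$ on $G$. This function has large mass when $g$ and $h$ are far apart, and it changes little when $g$ or $h$ moves. It is built from two arrays, one on relator loops and one on edges, using two cut-off functions and weights defined recursively along a geodesic. Most of the work lies in comparing these weights for different geodesics.

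We keep the plan of constructing such a map $\Phi$, but our construction uses no geometry and works in every finitely generated group. Let $d$ be a word metric on $G$. We call an edge path $q$ in the Cayley graph an \emph{$L$-quasi-geodesic} if
\[
|i-j|\le L\,d(q(i),q(j))\quad\text{for all } i,j.
\]
No additive error is allowed. We write $1_q$ for the indicator function of the vertex set of a path $q$, and $U_L(g,h)$ for the set of vertices that lie on some $L$-quasi-geodesic from $g$ to $h$.

\begin{prop}\label{prop:array}
Let $G$ be any group with a finite generating set, let $L>1$, and put $K=\frac{2L}{L-1}$. There is a map $\Phi\colon G\times G\to\ell^1(G)$ such that the following hold for all $g,h,g',h',s\in G$.
\begin{itemize}
\item[(1)] $\Phi[g,h]$ is a convex combination of functions $1_q$, where each $q$ is an $L$-quasi-geodesic from $g$ to $h$.
\item[(2)] $\Phi[h,g]=\Phi[g,h]$ and $\Phi[sg,sh]=s.\Phi[g,h]$.
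\item[(3)] $\|\Phi[g,h]-\Phi[g',h']\|_2^2\le K\big(d(g,g')+d(h,h')\big)$.
\end{itemize}
\end{prop}

Small cancellation is then used only to count vertices.

\begin{prop}\label{prop:count}
Let $G=\la X\mid\R\ra$ be a finitely generated $C'(\lambda)$-group with $\lambda<\frac16$. There are $L>1$ and $C>0$ such that $\#U_L(g,h)\le C\big(d(g,h)+1\big)$ for all $g,h\in G$.
\end{prop}

The idea is as follows. A geodesic may jump from one side of a long relator to the other when an endpoint moves by one edge. To prevent such jumps, we send a unit of traffic from $g$ to $h$ and let each vertex charge a toll that rises from $1$ to $L$ with the traffic through it. We take $\Phi[g,h]$ to be the traffic at equilibrium. If $d(g,h)=n$, it has mass at least $n$ and, by Proposition \ref{prop:count}, is supported on $O(n)$ vertices. Moving an endpoint changes it by $O(1)$ in $\ell^2$, hence by $O(\sqrt n)$ in $\ell^1$. This is negligible compared with the mass, so normalizing $\Phi[1,x]$ gives the map in the definition of bi-exactness.

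The notion of equilibrium is due to Wardrop \cite{Wa}, and its description as a minimizer to Beckmann, McGuire and Winsten \cite{BMW}. Our proof of (3) is the usual monotonicity argument for variational inequalities (cf.\ \cite{Da}). Proposition \ref{prop:count} rests on Strebel's description of bigons \cite{St}, and on the small overlaps between relators that run along a geodesic, which are also exploited in \cite{AD,Oy}. What we believe to be new is the use of equilibria to reduce bi-exactness to a count.

As in \cite{Oy}, exactness of $G$ can be quoted from Sledd \cite{Sl}. It also follows quickly from our construction, so that the argument need not assume anything about small cancellation groups beyond van Kampen's lemma. We do not treat the limiting value $\lambda=\frac16$.

Oyakawa's application to proper proximality extends to the same range, by the same deduction.

\begin{cor}
If $\lambda<\frac16$, then a finitely generated $C'(\lambda)$-group is virtually cyclic or properly proximal.
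\end{cor}

\begin{proof}
If it is not virtually cyclic, it is acylindrically hyperbolic \cite[Theorem 1.3]{GS} and thus non-amenable. Non-amenable bi-exact groups are properly proximal \cite{BIP}.
\end{proof}

Section \ref{sec:prelim} recalls the definitions and Strebel's lemma. Section \ref{sec:array} proves the two propositions, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Section \ref{sec:exact} gives the direct proof of exactness, and can be skipped by a reader who accepts Sledd's theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bi-exact groups}

Throughout, $G$ is a group with a finite generating set $X$, and $\Gamma$ is its Cayley graph, with loops and multiple edges allowed. We write $d$ for the left-invariant word metric, $|x|=d(1,x)$, and $B(x,R)$ for the closed ball in $G$. The group acts on functions by $(s.f)(v)=f(s^{-1}v)$.

\begin{defn}[{\cite[Chapter 15]{BO}}]
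The group $G$ is \emph{exact} if it has a topologically amenable action on a compact Hausdorff space. It is \emph{bi-exact} if, in addition, some map $\mu\colon G\to\Prob(G)$ satisfies
\begin{equation}\label{eq:biexact}
\lim_{|x|\to\infty}\|\mu(sxt)-s.\mu(x)\|_1=0\quad\text{for all } s,t\in G.
\end{equation}
\end{defn}

\begin{thm}[Higson--Roe \cite{HR}]\label{thm:HR}
The group $G$ is exact if and only if for every $\varepsilon>0$ there are $R>0$ and $\nu_x\in\Prob(G)$, $x\in G$, such that $\supp\nu_x\subset B(x,R)$ and $\|\nu_x-\nu_y\|_1<\varepsilon$ whenever $d(x,y)=1$. This condition holds if $G$ has finite asymptotic dimension.
\end{thm}

When normalizing, we use that non-zero $a,b\in\ell^1(G)$ satisfy
\begin{equation}\label{eq:normalize}
\left\|\frac a{\|a\|_1}-\frac b{\|b\|_1}\right\|_1\le\frac{2\|a-b\|_1}{\|b\|_1}.
\end{equation}

\subsection{Small cancellation groups}

\begin{defn}
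Let $X$ be finite, and let $\R$ be a possibly infinite set of non-empty cyclically reduced words, closed under inversion and cyclic permutation. We call $G=\la X\mid\R\ra$ a \emph{finitely generated $C'(\lambda)$-group} if every common prefix of two distinct words $r,r'\in\R$ is shorter than $\lambda\min\{|r|,|r'|\}$.
\end{defn}

By van Kampen's lemma \cite[Chapter V]{LS}, an embedded cycle in $\Gamma$ bounds a reduced diagram $\Delta$, which is homeomorphic to a disc. Its $1$-skeleton maps to $\Gamma$ preserving labels and has no vertex of degree one. An \emph{arc} of $\Delta$ is a maximal path whose inner vertices have degree two. It is \emph{exterior} if it lies in $\partial\Delta$, and \emph{interior} otherwise. For a face $\Pi$, let $e(\Pi)$ and $i(\Pi)$ be the numbers of exterior and interior arcs in $\partial\Pi$, counted with multiplicity. Since $\Delta$ is reduced, the $C'(\lambda)$-condition gives
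\begin{equation}\label{eq:piece}
|a|<\lambda|\partial\Pi|\quad\text{for every interior arc $a$ of $\partial\Pi$.}
\end{equation}

Two distinct boundary vertices $u,u'$ divide $\partial\Delta$ into two \emph{sides}. A \emph{rung} is an interior arc joining the two sides. We call $\Delta$ a \emph{ladder} if its faces can be listed from $u$ to $u'$ so that consecutive faces are separated by a rung and there are no other interior arcs. A single face counts as a ladder. Each face of a ladder is bounded by one subpath of each side and at most two rungs.

The next lemma is Strebel's \cite[Theorem 35]{St}, in the form recorded in \cite[Section 2]{GS}. We recall its proof.

\begin{lem}\label{lem:Strebel}
Suppose that $i(\Pi)\ge7$ whenever $e(\Pi)=0$, and that $i(\Pi)\ge4$ whenever $e(\Pi)=1$ and the exterior arc of $\Pi$ lies in one side. Then $\Delta$ is a ladder.
\end{lem}

\begin{proof}
We may assume that $\Delta$ has $F\ge2$ faces. Let $E$ be the number of arcs and $V$ the number of vertices of degree at least three. Put $\kappa(\Pi)=6-2e(\Pi)-i(\Pi)$. From $V-E+F=1$ and $2E\ge3V$ we get
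\[
\sum_\Pi\kappa(\Pi)=6F-2E=6+2(2E-3V)\ge6.
\]
Since $i(\Pi)\ge e(\Pi)$, faces with $e(\Pi)\ge2$ have $\kappa(\Pi)\le0$. By hypothesis, a face with $\kappa(\Pi)>0$ therefore has a single exterior arc, with $u$ or $u'$ in its interior. There are at most two such faces, and each has $\kappa(\Pi)\le3$. So equality holds everywhere: both faces exist and have $i=1$, every face with $e\ge2$ has $e=i=2$, and no vertex has degree above three.

The interior arc of the face at $u$ is a rung. The ends of a rung have degree three, so the face beyond it follows $\partial\Delta$ from both ends. Either this is the face at $u'$, or it has $e=i=2$ and its other interior arc is again a rung. Repeating this step exhausts $\Delta$.
\end{proof}

\section{Construction of the array}\label{sec:array}

\subsection{Equilibria}

Here we prove Proposition \ref{prop:array}, so $G$ is any finitely generated group and $L>1$. A path is \emph{simple} if it repeats no vertex. For $w\colon G\to[1,L]$ and a finitely supported function $f$ on $G$, write $\la w,f\ra=\sum_v w(v)f(v)$. Define
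\[
m_w(g,h)=\min\{\la w,1_q\ra\mid q\text{ is a path from $g$ to $h$}\}.
\]
The minimum is attained by a simple path, since erasing loops does not increase $\la w,1_q\ra$ and $\Gamma$ is locally finite. Extending a path by geodesics at both ends shows that
\begin{equation}\label{eq:lip}
|m_w(g,h)-m_w(g',h')|\le L\big(d(g,g')+d(h,h')\big).
\end{equation}

\begin{defn}
Let $f=\sum_q a_q1_q$ be a finite convex combination, where each $q$ is a simple path from $g$ to $h$. Its \emph{toll} is the function $w=1+(L-1)f$, which takes values in $[1,L]$. We call $f$ an \emph{equilibrium} from $g$ to $h$ if $\la w,1_q\ra=m_w(g,h)$ whenever $a_q>0$.
\end{defn}

\begin{lem}\label{lem:exist}
For all $g,h\in G$, there is an equilibrium from $g$ to $h$.
\end{lem}

\begin{proof}
Let $Q$ be the finite set of simple paths from $g$ to $h$ with at most $N=L(d(g,h)+1)$ vertices. Among the convex combinations $f=\sum_{q\in Q}a_q1_q$, choose one that minimizes
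\[
\sum_{v\in G}\Big(f(v)+\frac{L-1}2f(v)^2\Big),
\]
and let $w$ be its toll. If $a_q>0$ and $q'\in Q$, then $f+\varepsilon(1_{q'}-1_q)$ is again such a combination for $0\le\varepsilon\le a_q$. Differentiating at $\varepsilon=0$ gives $\la w,1_q\ra\le\la w,1_{q'}\ra$. Taking $q'$ geodesic, we get $\la w,1_q\ra\le N$, whereas a simple path $q'\notin Q$ from $g$ to $h$ has $\la w,1_{q'}\ra>N$. Hence $\la w,1_q\ra=m_w(g,h)$.
\end{proof}

\begin{lem}\label{lem:stable}
If $f$ is an equilibrium from $g$ to $h$ and $f'$ is an equilibrium from $g'$ to $h'$, then $\|f-f'\|_2^2\le K\big(d(g,g')+d(h,h')\big)$.
\end{lem}

\begin{proof}
Let $w,w'$ be the two tolls, and put $D=d(g,g')+d(h,h')$. We have $\la w,f\ra=m_w(g,h)$ and $\la w,f'\ra\ge m_w(g',h')$. So $\la w,f-f'\ra\le LD$ by \eqref{eq:lip}. Likewise $\la w',f'-f\ra\le LD$. Adding the two inequalities gives
\[
(L-1)\|f-f'\|_2^2=\la w-w',f-f'\ra\le2LD.\qedhere
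\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:array}]
By Lemmas \ref{lem:exist} and \ref{lem:stable}, exactly one function is an equilibrium from $g$ to $h$. Call it $\Phi[g,h]$. Uniqueness gives (2), and Lemma \ref{lem:stable} gives (3).

For (1), let $w$ be the toll and $q$ a simple path from $g$ to $h$ with $\la w,1_q\ra=m_w(g,h)$. Consider a subpath of length $k\ge1$, whose ends are at distance $\ell\ge1$. Replacing it by a geodesic removes $k-1$ vertices of toll at least $1$, and then adds at most $\ell-1$ vertices of toll at most $L$. By minimality, $k-1\le L(\ell-1)$. Thus $k\le L\ell$.
\end{proof}

\subsection{Size of the support}\label{subsec:count}

From now on, $G=\la X\mid\R\ra$ is a finitely generated $C'(\lambda)$-group with $\lambda<\frac16$. Since $1-3\lambda>\frac12$, we can fix $L>1$ such that
\[
\gamma:=1-3\lambda-\frac L{L+1}>0.
\]
For $\lambda=\frac1{33}$, one can take $L=2$ and $\gamma=\frac8{33}$.

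\begin{lem}\label{lem:bigon}
Let $\Delta$ be a reduced diagram for an embedded cycle in $\Gamma$ whose two sides are $L$-quasi-geodesics. Then $\Delta$ is a ladder, and each face $\Pi$ meets each side in a path of length at least $(\lambda+\gamma)|\partial\Pi|$.
\end{lem}

\begin{proof}
Let $a$ be a common subpath of $\partial\Pi$ and a side. The rest of $\partial\Pi$ joins the ends of $a$, so $|a|\le L(|\partial\Pi|-|a|)$. That is,
\[
|a|\le\frac L{L+1}|\partial\Pi|=(1-3\lambda-\gamma)|\partial\Pi|.
\]
This and \eqref{eq:piece} give the hypotheses of Lemma \ref{lem:Strebel}, so $\Delta$ is a ladder. The rungs of $\Pi$ and its part on one side have total length at most $(1-\lambda-\gamma)|\partial\Pi|$. The remainder of $\partial\Pi$ lies on the other side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Fix a geodesic $p$ from $g$ to $h$, of length $n$. A \emph{contour} is a loop in $\Gamma$, with a base point and a direction, whose label is in $\R$. Call a contour $c$ \emph{heavy} if it begins with a subpath of $p$ of length at least $(\lambda+\gamma)|c|$. In that case, write its base point as $p(t_c)$.

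\emph{Step 1: every vertex $v\in U_L(g,h)$ outside $p$ lies on a heavy contour.}
Let $q$ be an $L$-quasi-geodesic from $g$ to $h$ through $v$. It is a simple path. Let $q'$ be the subpath of $q$ through $v$ that meets $p$ exactly at its two ends, and let $p'$ be the part of $p$ between these ends. Then $p'$ and $q'$ form an embedded cycle, and Lemma \ref{lem:bigon} applies. Take a face of the ladder containing $v$. Its boundary, read in the direction of $p$ from its first vertex on $p'$, maps to a heavy contour.

\emph{Step 2: the heavy contours cover at most $n/\gamma$ vertices.}
For heavy contours $c$ and $c'$,
\begin{equation}\label{eq:shift}
0\le t_{c'}-t_c\le\gamma|c|\ \Longrightarrow\ \text{$c'$ is the cyclic shift of $c$ by $t_{c'}-t_c$ edges.}
\end{equation}
Indeed, this shift and $c'$ both start at $p(t_{c'})$ and follow $p$ for at least $\lambda\min\{|c|,|c'|\}$ edges. By the $C'(\lambda)$-condition, they have the same label.

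Choose heavy contours $c_1,c_2,\dots$ for as long as possible, taking $t_{c_1}$ minimal, and $t_{c_{j+1}}$ minimal subject to $t_{c_{j+1}}>t_{c_j}+\gamma|c_j|$. The intervals
\[
I_j=\big[\,t_{c_j},\ t_{c_j}+\gamma|c_j|\,\big]\subset[0,n]
\]
are disjoint, so $\sum_j|c_j|\le n/\gamma$. Every heavy contour $c$ has $t_c\in I_j$ for some $j$, and then has the same vertices as $c_j$ by \eqref{eq:shift}.

The two steps prove the proposition with $C=1+1/\gamma$.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finitely generated $C'(\frac16)$-groups have finite asymptotic dimension \cite[Theorem 1]{Sl}, so $G$ is exact by Theorem \ref{thm:HR}. Proposition \ref{prop:exact} below proves this independently of \cite{Sl}.

Take $L$ and $C$ from Proposition \ref{prop:count}, and the corresponding $\Phi$ and $K$ from Proposition \ref{prop:array}. By Proposition \ref{prop:array} (1) and Proposition \ref{prop:count},
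\begin{equation}\label{eq:mass}
\|\Phi[g,h]\|_1\ge d(g,h)+1,\qquad \#\supp\Phi[g,h]\le C\big(d(g,h)+1\big).
\end{equation}
Define $\mu(x)=\Phi[1,x]/\|\Phi[1,x]\|_1$. Fix $s,t\in G$ and put $k=|s|+|t|$. The function
\[
\Phi[1,sxt]-s.\Phi[1,x]=\Phi[1,sxt]-\Phi[s,sx]
\]
has $\ell^2$-norm at most $\sqrt{Kk}$, and its support has at most $2C(|x|+k+1)$ elements. By the Cauchy--Schwarz inequality and \eqref{eq:normalize},
\[
\|\mu(sxt)-s.\mu(x)\|_1\le\frac{2\sqrt{2CKk\,(|x|+k+1)}}{|x|+1}.
\]
The right-hand side tends to $0$ as $|x|\to\infty$, which is \eqref{eq:biexact}.
\end{proof}

\begin{rem}
The same proof shows that a finitely generated exact group is bi-exact as soon as $\#U_L(1,x)=o(|x|^2)$ for some finite generating set and some $L>1$.
\end{rem}

\begin{rem}
By \eqref{eq:mass}, we have $\|\Phi[g,h]\|_2^2\ge d(g,h)/C$. So $x\mapsto\Phi[1,x]$ is a proper symmetric array into $\ell^2(G)$ in the sense of \cite{CSU}, with the same $\ell^2$-estimates as the array in \cite{Oy} up to constants. We did not need the characterization of bi-exactness by arrays from \cite{CSU,PV}. The $\ell^1$-Lipschitz bound of \cite[Proposition 1.2]{Oy} is neither used nor claimed here.
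\end{rem}

\section{A direct proof of exactness}\label{sec:exact}

We keep $G$, $L$, $\gamma$ and $\Phi$ as above. Following the familiar argument for trees and hyperbolic groups (see \cite[Chapter 5]{BO}), we truncate $\Phi[x,1]$ near $x$. This requires a local form of the count.

\begin{lem}\label{lem:local}
There is $C'>0$ such that $\#\big(U_L(g,h)\cap B(g,R)\big)\le C'R$ for all $g,h\in G$ and $R\ge1$.
\end{lem}

\begin{proof}
We use the notation of the proof of Proposition \ref{prop:count}, and put $M=LR$. Suppose that the vertex $v$ in Step 1 lies in $B(g,R)$. Then the part of $q$ before $v$ has length at most $M$. Order the faces of the ladder along $q$, and let $\Pi$ be the chosen face. Walk along $\partial\Pi$ from $v$, first backwards along $q'$ and then along the rung shared with the preceding face, if there is one. The walk ends at a vertex $p(t)$ of $p'$. By \eqref{eq:piece} and Lemma \ref{lem:bigon}, the rung is shorter than the part of the preceding face on $q'$. So the walk has length at most $M$, and $t\le R+M\le2M$.

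The heavy contour $c$ given by $\Pi$ has $t_c\le t$, and $t_c\in I_j$ for some $j$. Thus $t_{c_j}\le2M$. By \eqref{eq:shift}, $v$ lies within $(t-t_{c_j})+M\le3M$ steps along $c_j$ from the base point of $c_j$.

Among the $c_j$ with $t_{c_j}\le2M$, all but the last have $I_j\subset[0,2M]$, so their total length is at most $2M/\gamma$. The last one accounts for at most $6M+1$ vertices $v$. Finally, $p$ has at most $R+1$ vertices in $B(g,R)$.
\end{proof}

\begin{prop}\label{prop:exact}
The group $G$ is exact.
\end{prop}

\begin{proof}
For $R\ge1$ and $x\in G$, put
\[
\chi_x(v)=\max\{0,R-d(x,v)\},\qquad \xi_x=\chi_x\cdot\big(\Phi[x,1]+R\,\delta_1\big),
\]
where $\delta_1$ is the point mass at the identity. If $|x|\le R/2$, then $\xi_x(1)\ge R^2/2$. Otherwise, every path from $x$ to $1$ has at least $R/2$ vertices in $B(x,R/2)$. In both cases, $\|\xi_x\|_1\ge R^2/4$.

Let $d(x,y)=1$. Then $|\chi_x-\chi_y|\le1$, and both functions vanish outside $B(x,R)\cap B(y,R)$. By Lemma \ref{lem:local}, this set contains at most $2C'R$ points of $\supp\Phi[x,1]\cup\supp\Phi[y,1]$. Write
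\[
\xi_x-\xi_y=\chi_x\cdot\big(\Phi[x,1]-\Phi[y,1]\big)+(\chi_x-\chi_y)\cdot\big(\Phi[y,1]+R\,\delta_1\big).
\]
Proposition \ref{prop:array} (3), the Cauchy--Schwarz inequality and $0\le\Phi[y,1]\le1$ give
\[
\|\xi_x-\xi_y\|_1\le R\sqrt{2C'RK}+2C'R+R.
\]
The probability measure $\nu_x=\xi_x/\|\xi_x\|_1$ is supported in $B(x,R)$. By \eqref{eq:normalize}, we have $\|\nu_x-\nu_y\|_1=O(R^{-1/2})$, uniformly over adjacent $x$ and $y$. Hence Theorem \ref{thm:HR} applies.
\end{proof}

\end{document}
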